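\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An optimal bound for inner parallel bodies]{An optimal bound for the perimeter of inner parallel bodies in flat and curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bound for the quotient $|\partial\Omega_t|/|\partial\Omega|$, where $\Omega_t$ is an inner parallel set of a convex body $\Omega\subset\R^n$ with inradius $r$, in terms of $t/r$ and $|\Omega|/(r|\partial\Omega|)$. The bound is explicit and is strictly larger than Larson's bound $(1-t/r)^{n-1}$ unless $\Omega$ is a tangential body of a ball. It remains true for convex domains in Riemannian manifolds of nonnegative sectional curvature. More generally, if the curvature is at least $\kappa$ (and $\Omega$ is horoconvex when $\kappa<0$), then $y(t)=|\partial\Omega_t|^{1/(n-1)}$ satisfies
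\[y''+\kappa y\leq 0.\]
This gives a sharp form of Larson's inequality, with all cases of equality, for every $\kappa$. No regularity of $\partial\Omega$ is assumed. For $n\geq3$ nonnegative Ricci curvature is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a convex body with inradius $r$. Its \emph{inner parallel sets} are
\[
\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)\geq t\},\qquad 0\leq t<r.
\]
Their perimeter decreases with $t$, and we are interested in how fast it can do so. The basic result is the following. Recall that $\Omega$ is a \emph{tangential body of a ball}, or equivalently is homothetic to its form body, if the supporting hyperplanes at all regular boundary points touch one inscribed ball.

\begin{theorem}[Larson~\cite{Larson}]\label{thm:Larson}
For every convex body $\Omega\subset\R^n$ and $0<t<r$,
\begin{equation}\label{eq:Larson}
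|\partial\Omega_t|\geq\Bigl(1-\frac tr\Bigr)^{n-1}|\partial\Omega|,
\end{equation}
with equality if and only if $\Omega$ is a tangential body of a ball.
\end{theorem}

Other proofs are given in~\cite{HS,Crasta}; the latter paper treats anisotropic perimeters and also points to an earlier occurrence of the inequality. A related result is the monotonicity of the isoperimetric quotient of $\Omega_t$~\cite{DL,RS,Crasta}, which bounds $|\partial\Omega_t|$ in terms of the unknown volume $|\Omega_t|$. As Crasta~\cite{Crasta} explains, both results follow from the concavity of $t\mapsto|\partial\Omega_t|^{1/(n-1)}$, a classical consequence of the Brunn--Minkowski theorem for mixed volumes~\cite[Theorem~7.4.5]{Schneider}. Pisante and Prinari~\cite{PP} recently combined~\eqref{eq:Larson} with this concavity to prove sharp inequalities of Makai type.

Inequality~\eqref{eq:Larson} is far from the truth for most bodies, and the proofs just mentioned depend on the linear structure of $\R^n$. We address both points. By a \emph{convex domain} we mean a compact, connected, locally convex subset $\Omega$ of a smooth Riemannian $n$-manifold, with nonempty interior and nonempty boundary. The sets $\Omega_t$ are defined as above, and $r=\max_\Omega\dist(\cdot,\partial\Omega)$. We write $\Omega\in\C^n_\kappa$ if the sectional curvature is at least $\kappa$ on $\Omega$ and, in case $\kappa<0$, the domain is \emph{horoconvex}. This means that every boundary point lies on a smooth hypersurface which misses $\inte\Omega$ and whose principal curvatures at that point, towards $\Omega$, are at least $\sqrt{-\kappa}$. Every Euclidean convex body belongs to $\C^n_0$.

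Our bound involves the scale invariant quantity
\[
\beta=\frac{|\Omega|}{r|\partial\Omega|}.
\]
For $1/n\leq\beta<1$ let $b_\beta\in[0,1)$ solve $1+b+\dots+b^{n-1}=n\beta$, put $\tau_\beta=(\beta-b_\beta^{n-1})/(1-b_\beta^{n-1})$, and define
\[
\Phi(\tau,\beta)=
\begin{cases}
1-(1-b_\beta)\tau, & 0\leq\tau\leq\tau_\beta,\\[4pt]
\dfrac{n-1}{n}\,\dfrac{1-q^n}{1-q^{n-1}},\quad q=\Bigl(\dfrac{\beta-\tau}{1-\tau}\Bigr)^{\frac1{n-1}}, & \tau_\beta\leq\tau\leq\beta,\\[10pt]
\dfrac{n-1}{n}\,\dfrac{1-\tau}{1-\beta}, & \beta\leq\tau\leq1.
\end{cases}
\]
We also set $\Phi(\tau,1)=1$. Note that $\Phi(\tau,1/n)=1-\tau$.

\begin{theorem}\label{thm:main}
Let $\Omega\in\C^n_0$. Then $1/n\leq\beta\leq1$ and, for $0\leq t<r$,
\begin{equation}\label{eq:main}
|\partial\Omega_t|\geq\Phi\Bigl(\frac tr,\beta\Bigr)^{n-1}|\partial\Omega|.
\end{equation}
The bound is optimal for all values of the parameters: if $0<\tau<1$ and $1/n\leq\beta<1$, then $\Phi(\tau,\beta)^{n-1}$ is the infimum of $|\partial\Omega_{\tau r}|/|\partial\Omega|$ over the convex bodies in $\R^n$ with this value of $\beta$.
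\end{theorem}

For example, if $n=3$ and $\beta=t/r=2/3$, the factor $1/9$ in~\eqref{eq:Larson} becomes $4/9$. The following consequences are weaker but simpler.

\begin{corollary}\label{cor:simple}
Let $\Omega\in\C^n_0$. Then
\begin{align}
|\partial\Omega_t|&\geq\Bigl(1-\frac tr+\frac{n\beta-1}{n-1}\min\Bigl\{\frac tr,1-\frac tr\Bigr\}\Bigr)^{n-1}|\partial\Omega| &&\text{if }0\leq t<r,\label{eq:stab}\\
|\partial\Omega_t|&\geq\Bigl(1-\frac{|\partial\Omega|}{n|\Omega|}\,t\Bigr)^{n-1}|\partial\Omega| &&\text{if }0\leq t<\frac{|\Omega|}{|\partial\Omega|}.\label{eq:free}
\end{align}
\end{corollary}

Thus~\eqref{eq:main} is strictly stronger than~\eqref{eq:Larson} for every $t\in(0,r)$ unless $\beta=1/n$, and in $\R^n$ this value characterizes tangential bodies of balls (see~\cite{PP}). In the plane we can find the exact minimum when area, perimeter and inradius are prescribed separately.

\begin{theorem}\label{thm:plane}
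Let $\Omega\subset\R^2$ be a convex body other than a disc, and let $0<t<r$. Then
\[
|\partial\Omega_t|\geq2\pi(r-t)+(|\partial\Omega|-2\pi r)\,\Phi\Bigl(\frac tr,\frac{|\Omega|-\pi r^2}{r(|\partial\Omega|-2\pi r)}\Bigr),
\]
and equality holds for some convex body with the same area, perimeter and inradius.
\end{theorem}

In $\R^n$ these results come from the classical concavity together with a one-dimensional extremal problem. On a manifold there are no mixed volumes, and the main work is to prove the following substitute for the Brunn--Minkowski theorem.

\begin{theorem}\label{thm:concave}
Let $\kappa\in\R$ and $\Omega\in\C^n_\kappa$. Then $y(t)=|\partial\Omega_t|^{1/(n-1)}$ is positive, continuous and nonincreasing on $[0,r)$, and $y''+\kappa y\leq0$ on $(0,r)$ in the sense of distributions.
\end{theorem}

Let $\sn_\kappa$ be the solution of $v''+\kappa v=0$ with $v(0)=0$ and $v'(0)=1$.

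\begin{theorem}\label{thm:curved}
Let $\kappa\in\R$ and $\Omega\in\C^n_\kappa$. Then, for $0<t<r$,
\begin{equation}\label{eq:curved}
|\partial\Omega_t|\geq\Bigl(\frac{\sn_\kappa(r-t)}{\sn_\kappa r}\Bigr)^{n-1}|\partial\Omega|.
\end{equation}
Equality for one $t$ implies equality for all $t$. It occurs if and only if $\Omega$ is isometric to a tangential body of a ball in $\R^n$ (if $\kappa=0$), or to a ball in the simply connected space of constant curvature $\kappa$ (if $\kappa\neq0$).
\end{theorem}

Convexity alone does not suffice when $\kappa<0$. If the vertices of a hyperbolic triangle tend to three distinct ideal points, then $r$ converges and $|\partial\Omega|\to\infty$, while $|\partial\Omega_t|$ stays bounded for each $t>0$. Nor can we pass to Ricci curvature.

\begin{proposition}\label{prop:Ricci}
For every $n\geq3$ there is a convex domain in a closed $n$-manifold of nonnegative Ricci curvature for which~\eqref{eq:Larson} fails for some $t$.
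\end{proposition}

The perimeter of inner parallel sets in the sphere and in hyperbolic space has been estimated in~\cite{ACCNT,CL}, where bounds from above are needed. Kolesnikov and Milman~\cite{KM} prove Brunn--Minkowski inequalities on manifolds for the enclosed volume. For a smooth boundary in a space form, the inequality $y''(0)+\kappa y(0)\leq0$ is equivalent to the inequality for nearly umbilical hypersurfaces of Cheng and Zhou~\cite{CZ}. Theorem~\ref{thm:concave} allows variable curvature and holds across the singularities which $\partial\Omega_t$ develops.

We leave two questions open. For $n\geq3$ we do not find the minimum of $|\partial\Omega_t|$ when $|\partial\Omega|/r^{n-1}$ is prescribed in addition to $\beta$ and $t/r$. We also do not know whether Theorem~\ref{thm:concave} holds in all Alexandrov spaces. Our method would there require a form of the boundary conjecture, for which see~\cite{Lebedeva}.

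\subsection{Notation and preliminaries}

Throughout, $m=n-1$, $g$ is the Riemannian metric, $d$ is the length metric of $\Omega$, and
\[
f=\dist(\cdot,\partial\Omega),\qquad P(t)=|\partial\Omega_t|.
\]
We write $|\cdot|$ both for volume and for $m$-dimensional Hausdorff measure, and $x_\pm=\max\{\pm x,0\}$.

We use some standard facts on convex sets (see~\cite{CG}). A convex domain has Lipschitz boundary. Each boundary point lies on a smooth hypersurface which misses $\inte\Omega$ and has vanishing second fundamental form at that point. Shortest paths in $\Omega$ are geodesics, and a geodesic in $\Omega$ that meets $\inte\Omega$ can meet $\partial\Omega$ only at its endpoints. The function $f$ is locally semiconcave in $\inte\Omega$, with $|\nabla f|=1$ wherever it is differentiable. Since $\partial\Omega_t=\{f=t\}$ for $t<r$, the coarea formula shows that $f$ pushes the volume forward to $P(t)\,dt$.

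For $\Omega\in\C^n_\kappa$ we put
\[
\lambda=\sqrt{\kappa_-},\qquad \psi(t)=\int_0^te^{-\lambda s}\,ds,
\]
so that $\kappa+\lambda^2\geq0$ and $\psi'=1-\lambda\psi$. The next lemma is known~\cite{CG,AB}; we include the proof to match our hypotheses.

\begin{lemma}\label{lem:f}
Let $\Omega\in\C^n_\kappa$. Along unit speed geodesics in $\inte\Omega$ the function $f$ is concave, and $u=\psi(f)$ satisfies $u''\leq-\lambda(1-\lambda u)$. The same holds for the distance to a union of components of $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $c$ be such a geodesic and let $\gamma:[0,t]\to\Omega$ be a shortest geodesic from the boundary (or the chosen part of it) to $c(0)$. It is orthogonal to a supporting hypersurface $S$ at $\gamma(0)$ with principal curvatures at least $\lambda$. Write $c'(0)=a\gamma'(t)+E(t)$ with $E$ parallel and normal along $\gamma$. Vary $\gamma$ through curves from $S$ to $c(s)$, with variation field $(a\theta/t)\gamma'(\theta)+e^{\lambda(t-\theta)}E(\theta)$. Their lengths satisfy $\ell(s)\geq f(c(s))$, $\ell(0)=t$, $\ell'(0)=a$ and
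\[
\ell''(0)\leq\Bigl((\lambda^2-\kappa)\int_0^te^{2\lambda(t-\theta)}\,d\theta-\lambda e^{2\lambda t}\Bigr)|E|^2\leq-\lambda(1-a^2).
\]
Hence $\ell''(0)\leq0$ and $(\psi\circ\ell)''(0)\leq-\lambda\psi'(t)$. Both inequalities therefore hold in the barrier sense, and so in the sense of distributions.
\end{proof}

In particular each $\Omega_t$, $t<r$, is a convex domain. If $\kappa=1$, Perelman's theorem~\cite[Theorem~3.3.1]{Pet07} gives in addition $r\leq\pi/2$ and
\begin{equation}\label{eq:sinf}
(\sin f)''+\sin f\leq0
\end{equation}
along unit speed geodesics.

For $0\leq s\leq t<r$ the gradient curves of the concave function $f$ define a $1$-Lipschitz map $\partial\Omega_s\to\partial\Omega_t$, the Sharafutdinov retraction~\cite{Shar,Pet07}. It is onto, because a shortest geodesic from $\partial\Omega$ to a given point is a gradient curve. Consequently $P$ is nonincreasing, and all $\partial\Omega_t$ are connected if $\partial\Omega$ is. By lower semicontinuity of the perimeter, $P$ is also continuous at $0$.

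Finally, we need the following results.
\begin{itemize}
\item[(A)] A complete length space in which the four-point comparison for curvature $\geq\kappa$ holds locally is an Alexandrov space of curvature $\geq\kappa$~\cite{BGP}.
\item[(B)] An $n$-dimensional Alexandrov space of curvature $\geq\kappa$, equipped with its Hausdorff measure, satisfies the curvature-dimension condition $\mathrm{CD}(m\kappa,n)$~\cite{Pet11,ZZ}.
\item[(C)] This condition is preserved under measured Gromov--Hausdorff convergence of compact spaces with probability measures~\cite[Theorem~3.1]{Sturm}. (For $\kappa>0$ we apply this only to a limit of diameter less than $\pi/\sqrt\kappa$.)
\item[(D)] If an interval with a measure of full support satisfies $\mathrm{CD}(m\kappa,n)$, then in the interior the measure has a continuous density $v^m$ with $v''+\kappa v\leq0$~\cite[Theorem~A.2]{CM}.
\end{itemize}

\section{Proof of the main results}

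The plan is to shrink the level sets of $f$ without changing the distances between them, by replacing $g$ with
\[
\eps^2g+(1-\eps^2)\,df^2.
\]
This multiplies the volume by a constant, and we show that it preserves the lower curvature bound. As $\eps\to0$ the domain collapses to an interval with density $P$, to which (D) applies. Up to scale, the new metric is that of the graph of a large multiple of $f$. Graphs of concave functions were proposed by Petrunin~\cite{Pet07} as a way of varying Alexandrov spaces (see also~\cite{Lebedeva}). Our local approximation follows the method used by Alexander, Kapovitch and Petrunin~\cite{AKP} for convex hypersurfaces.

In this section $\Omega\in\C^n_\kappa$. We start with the smooth case of the curvature estimate.

\begin{lemma}\label{lem:Gauss}
Let $0<\eps<1$ and let $F$ be a smooth function on an open set $U\subset\Omega$ such that
\begin{equation}\label{eq:F}
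|\nabla F|\leq1,\qquad\Hess F\leq-\lambda(g-dF^2).
\end{equation}
Then $h=\eps^2g+(1-\eps^2)dF^2$ has sectional curvature at least $\kappa$, and $F$ is concave along the geodesics of $h$.
\end{lemma}

\begin{proof}
Let $1+L^2=\eps^{-2}$. Then $\eps^{-2}h=g+L^2dF^2$ is the metric of the graph of $LF$ in $U\times\R$. Let $\Pi$ be a plane with $g$-orthonormal basis $e_1,e_2$, and put $\alpha=dF(e_1)^2+dF(e_2)^2\in[0,1]$. By the Gauss equation,
\[
\sec_h(\Pi)=\frac{1+L^2}{1+L^2\alpha}\Bigl(\sec_g(\Pi)+\frac{L^2\det(\Hess F|_\Pi)}{1+L^2|\nabla F|^2}\Bigr).
\]
Since $-\Hess F\geq\lambda(g-dF^2)\geq0$, the determinant is at least $\lambda^2(1-\alpha)$. Thus
\[
\sec_h(\Pi)\geq\frac{\kappa(1+L^2)+L^2\lambda^2(1-\alpha)}{1+L^2\alpha}
=\kappa+\frac{L^2(\kappa+\lambda^2)(1-\alpha)}{1+L^2\alpha}\geq\kappa.
\]
Moreover, the Hessian of $F$ with respect to $h$ is $(1+L^2|\nabla F|^2)^{-1}\Hess F\leq0$.
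\end{proof}

\begin{lemma}\label{lem:smooth}
Every $z\in\inte\Omega$ has a neighbourhood on which $f$ is a uniform limit of smooth functions $F_j$ satisfying~\eqref{eq:F}.
\end{lemma}

\begin{proof}
In terms of $v=\psi(F)$ the conditions~\eqref{eq:F} read
\begin{equation}\label{eq:v}
|\nabla v|\leq1-\lambda v,\qquad\Hess v\leq-\lambda(1-\lambda v)g,
\end{equation}
and these are convex conditions on $v$. The semiconcave function $u=\psi(f)$ satisfies the first almost everywhere and, by Lemma~\ref{lem:f}, the second in the sense of distributions. Mollify $u$ in a chart about $z$. The metric and its Christoffel symbols are continuous and $\nabla u$ is bounded, so the resulting functions $u_j$ satisfy~\eqref{eq:v} near $z$ up to errors tending uniformly to zero.

The function $v_0=-(\lambda+1)\,d(z,\cdot)^2$ satisfies both inequalities strictly on a small closed ball about $z$. Hence, if $\delta_j\to0$ slowly enough, $v_j=(1-\delta_j)u_j+\delta_jv_0$ satisfies~\eqref{eq:v} on that ball. Take $F_j=\psi^{-1}(v_j)$.
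\end{proof}

Fix $0<s<r$. For a Lipschitz curve $c$ in $\Omega$ set
\[
\mathcal L_\eps(c)=\int\Bigl(\eps^2|c'|^2+(1-\eps^2)\bigl((f\circ c)'\bigr)^2\Bigr)^{1/2},
\]
and let $d_\eps(x,x')$ be the infimum of $\mathcal L_\eps$ over the curves in $\Omega_s$ joining $x$ to $x'$. Then
\begin{equation}\label{eq:bilip}
\max\{\eps d(x,x'),|f(x)-f(x')|\}\leq d_\eps(x,x')\leq d(x,x'),
\end{equation}
so $(\Omega_s,d_\eps)$ is a compact length space of dimension $n$.

\begin{lemma}\label{lem:Alex}
For $0<\eps<1$, the space $(\Omega_s,d_\eps)$ is an Alexandrov space of curvature $\geq\kappa$. Its Hausdorff measure is $\eps^m$ times the volume of $g$.
\end{lemma}

\begin{proof}
Let $z\in\Omega_s$. Take a small ball $U$ about $z$ and functions $F_j$ on $U$ as in Lemma~\ref{lem:smooth}. Let $h_j$ be the corresponding metrics from Lemma~\ref{lem:Gauss}, and let $\varrho_j$ and $\varrho$ be the distances on $U$ defined by $h_j$ and $\mathcal L_\eps$.

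Since $\eps^2g\leq h_j\leq g$, there is a smaller ball $V$ about $z$, independent of $j$, such that shortest $h_j$-geodesics between points of $V$ exist and stay in a fixed compact subset of $U$. The proof of Toponogov's theorem by Hessian comparison uses the curvature only along shortest geodesics from a vertex of a triangle to the opposite side. After shrinking $V$, again independently of $j$, we therefore have the four-point comparison for $\varrho_j$ in $V$.

We claim that $\varrho_j\to\varrho$ pointwise on $V\times V$. Let $c$ be a Lipschitz curve in $U$, and let $\theta$ be a parameter at which both $c$ and $f\circ c$ are differentiable. As the $F_j$ are concave, any accumulation point $\xi$ of $dF_j$ at $c(\theta)$ is a supergradient of $f$. Hence
\[
f(c(\theta+\eta))-f(c(\theta))\leq\eta\,\xi(c'(\theta))+o(\eta)
\]
for both signs of $\eta$, which gives $\xi(c'(\theta))=(f\circ c)'(\theta)$. So $(F_j\circ c)'\to(f\circ c)'$ almost everywhere, and the $h_j$-length of $c$ tends to $\mathcal L_\eps(c)$. This proves $\limsup\varrho_j\leq\varrho$.

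Conversely, let $c_j:[0,1]\to U$ be shortest $h_j$-geodesics from $x$ to $x'$ in $V$. Any subsequence has a further subsequence converging uniformly to a Lipschitz curve $c$, and then $(c_j,F_j\circ c_j)\to(c,f\circ c)$ uniformly in $U\times\R$. Lower semicontinuity of length gives $\varrho(x,x')\leq\mathcal L_\eps(c)\leq\liminf\varrho_j(x,x')$ along it. The claim follows, and $c$ is a shortest curve for $\varrho$.

The functions $F_j\circ c_j$ are concave, and hence so is $f\circ c$. Therefore $c$ lies in $\Omega_s$ whenever its endpoints do. If $V$ is small, curves that leave $U$ are longer than $c$, so $d_\eps=\varrho$ on $V\cap\Omega_s$. The four-point comparison passes to the limit, and (A) proves the first assertion.

Let $x\in\inte\Omega_s$ be a point where $f$ is differentiable. By semiconcavity, in a chart the Lipschitz constant of $f-df_x$ on small balls about $x$ tends to zero with the radius. On these balls $d_\eps$ is thus $(1+o(1))$-bi-Lipschitz to the Euclidean metric $\eps^2g_x+(1-\eps^2)df_x^2$. Since $|df_x|=1$, the volume element of the latter is $\eps^m$ times that of $g_x$. By~\eqref{eq:bilip} the Hausdorff measure is absolutely continuous, and the second assertion follows.
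\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Positivity, monotonicity and continuity at $0$ were noted in the preliminaries or are clear.

Assume first that $\partial\Omega$ is connected. Let $x,x'\in\Omega_s$ with $f(x)\leq f(x')<r$. From $x'$ follow a shortest geodesic towards $\partial\Omega$ until it reaches the level of $x$. This part has $\mathcal L_\eps$-length $f(x')-f(x)$. Then continue to $x$ along a Lipschitz curve inside that level set, which is a connected Lipschitz hypersurface. This part has $\mathcal L_\eps$-length $O(\eps)$. Together with~\eqref{eq:bilip} we obtain
\[
d_\eps(x,x')\to|f(x)-f(x')|\qquad\text{as }\eps\to0.
\]
Such pairs are dense and $d_\eps\leq d$, so the convergence is uniform on $\Omega_s\times\Omega_s$.

By Lemma~\ref{lem:Alex}, $f$ pushes the normalized Hausdorff measure of $(\Omega_s,d_\eps)$ forward to $P(t)\,dt/|\Omega_s|$ for every $\eps$. These spaces therefore converge in the measured Gromov--Hausdorff sense to $[s,r]$ with this measure. By (B), (C) and (D), $y=P^{1/m}$ agrees almost everywhere on $(s,r)$ with a continuous solution of $v''+\kappa v\leq0$. Being monotone, it agrees with it everywhere. Now let $s\to0$.

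If $\partial\Omega$ is disconnected, the domain splits, as in the smooth case~\cite{Kasue}. Indeed, divide $\partial\Omega$ into two nonempty unions of components and let $f_1,f_2$ be the distances to them. By Lemma~\ref{lem:f}, $f_1+f_2$ is concave. It attains its minimum at interior points, namely on a shortest geodesic between the two parts, and is therefore constant. So $f_1$ is affine along geodesics. Its gradient is then a parallel unit field, and $\inte\Omega$ is a Riemannian product $\Sigma\times(0,2r)$. In this case $\kappa\leq0$ and $P$ is constant, so the conclusion holds.
\end{proof}

It remains to extract the best bound from concavity. For $a,b\in[0,1)$ let
\[
G_{a,b}(s)=\min\Bigl\{1,\;b+(1-b)\frac{1-s}{1-a}\Bigr\},\qquad0\leq s\leq1.
\]
The affine function $G_{0,b_\beta}$ was used as a comparison profile in~\cite{PP}. For a pointwise bound the whole family is needed.

\begin{lemma}\label{lem:1d}
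Let $0<\tau<1$ and $1/n\leq\beta<1$. Among concave nonincreasing functions $G:[0,1]\to[0,1]$ with $G(0)=1$ and $\int_0^1G^m=\beta$, the least value of $G(\tau)$ is $\Phi(\tau,\beta)$. It is attained by some $G_{a,b}$, where $a<\tau$ and $b$ depend continuously on $\beta$.
\end{lemma}

\begin{proof}
Put $\mu(b)=(1+b+\dots+b^m)/n$, so that $\mu(b_\beta)=\beta$ and
\begin{equation}\label{eq:mass}
1-\int_0^1G_{a,b}^m=(1-a)(1-\mu(b)).
\end{equation}
The function
\[
\Theta(b)=b+\frac{1-\tau}{1-\beta}(1-b)(1-\mu(b))=b+\frac{1-\tau}{1-\beta}\cdot\frac{m-nb+b^n}{n}
\]
is convex on $[0,1]$, with $\Theta'(b)=1-\frac{1-\tau}{1-\beta}(1-b^m)$. Its minimum over $[0,b_\beta]$ is attained at
\[
b_*=\min\Bigl\{b_\beta,\Bigl(\frac{(\beta-\tau)_+}{1-\tau}\Bigr)^{1/m}\Bigr\}.
\]
Substitution gives the three cases in the definition of $\Phi$, so
\begin{equation}\label{eq:Phimin}
\Phi(\tau,\beta)=\min_{0\leq b\leq b_\beta}\Theta(b)\leq\Theta(b_\beta)=1-(1-b_\beta)\tau<1.
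\end{equation}

Let $G$ be admissible; we may assume $G(\tau)<1$. A supporting line of $G$ at $\tau$ takes the value $1$ at some $a\in[0,\tau)$, and takes a value $b\in[0,1)$ at $1$. Thus $G\leq G_{a,b}$ with equality at $\tau$, and~\eqref{eq:mass} gives $(1-a)(1-\mu(b))\leq1-\beta$. If $b\leq b_\beta$ this yields $G(\tau)\geq\Theta(b)$. If $b>b_\beta$, then $G(\tau)\geq1-(1-b)\tau\geq\Theta(b_\beta)$. In both cases $G(\tau)\geq\Phi(\tau,\beta)$.

Finally, take $b=b_*$ and define $a\in[0,1)$ by $(1-a)(1-\mu(b))=1-\beta$. Then $G_{a,b}$ is admissible and $G_{a,b}(\tau)=\min\{1,\Theta(b_*)\}=\Phi(\tau,\beta)<1$, whence $a<\tau$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main} and of Corollary~\ref{cor:simple}]
By Theorem~\ref{thm:concave}, $G(s)=y(rs)/y(0)$, extended continuously to $s=1$, is concave and nonincreasing. The coarea formula gives $\int_0^1G^m=\beta$. Since $1-s\leq G(s)\leq1$, we have $1/n\leq\beta\leq1$. If $\beta=1$ then $G\equiv1$ and all claims are clear. Otherwise Lemma~\ref{lem:1d} gives~\eqref{eq:main}.

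With $a,b$ the extremal parameters,
\[
\Phi(\tau,\beta)-(1-\tau)=b\tau+(1-b)(1-\tau)\frac a{1-a}\geq(a+b-ab)\min\{\tau,1-\tau\},
\]
while $n\beta-1=ma+(1-a)(b+\dots+b^m)\leq m(a+b-ab)$. This proves~\eqref{eq:stab}. By~\eqref{eq:Phimin}, $\Phi(\cdot,\beta)$ is a minimum of affine functions and hence concave. It equals $1$ at $0$ and $1-1/n$ at $\beta$. So $\Phi(\tau,\beta)\geq1-\tau/(n\beta)$ for $\tau\leq\beta$, which is~\eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:curved}]
Write $\sn=\sn_\kappa$ and $w(t)=y'(t)\sn(r-t)+y(t)\sn'(r-t)$. Then
\[
\Bigl(\frac{y(t)}{\sn(r-t)}\Bigr)'=\frac{w(t)}{\sn(r-t)^2},\qquad w'=(y''+\kappa y)\sn(r-t)\leq0.
\]
If $w$ were negative somewhere, $y(t)/\sn(r-t)$ would tend to $-\infty$ as $t\to r$. Hence $w\geq0$ and the quotient is nondecreasing, which gives~\eqref{eq:curved}. If equality holds for some $t$, then $w=0$ on $(0,t)$. Since $w$ is nonnegative and nonincreasing it vanishes identically, and equality holds for all $t$.
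\end{proof}

\section{Sharpness and cases of equality}

\begin{proof}[Optimality in Theorem~\ref{thm:main}]
For $\beta=1/n$ take a ball. Let $1/n<\beta<1$. For $\beta'$ near $\beta$, let $G$ be the extremal function of Lemma~\ref{lem:1d} for $(\tau,\beta')$, and consider the convex body
\[
K=\{(x,z)\in\R^m\times[-1,1]:|x|\leq R\,G(|z|)\}.
\]
Let $\omega_m$ be the volume of the unit ball of $\R^m$. Then $|K|=2\omega_mR^m\beta'$. The body projects onto the ball of radius $R$ and lies in the cylinder over it, so
\[
2\omega_mR^m\leq|\partial K|\leq2\omega_mR^m(1+m/R).
\]
It contains the double cone $\{|x|/R+|z|\leq1\}$, so its inradius $r$ lies between $R/\sqrt{1+R^2}$ and $1$. If $(x,z)\in K_t$, then $(x,z\pm t)\in K$ and thus $|x|\leq R\,G(t)$. Comparing again with a cylinder,
\[
|\partial K_t|\leq2\omega_mR^m\bigl(G(t)^m+m/R\bigr).
\]
As $R\to\infty$ we obtain, uniformly for $\beta'$ near $\beta$,
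\[
\frac{|K|}{r|\partial K|}=\beta'+o(1),\qquad\frac{|\partial K_{\tau r}|}{|\partial K|}\leq\Phi(\tau,\beta')^m+o(1).
\]
The first quotient is continuous in $\beta'$, so it equals $\beta$ for a suitable $\beta'=\beta+o(1)$. Since $\Phi(\tau,\cdot)$ is continuous, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $B$ be the unit disc, $N=|\partial\Omega|-2\pi r>0$ and
\[
G(s)=\frac{P(rs)-2\pi r(1-s)}{N}.
\]
This function is concave. It is nonnegative because $\Omega_t$ contains a disc of radius $r-t$. It is nonincreasing because $\Omega_{t+\eta}+\eta B\subseteq\Omega_t$. Its integral over $[0,1]$ is $(|\Omega|-\pi r^2)/(rN)$, and the inequality follows from Lemma~\ref{lem:1d} (or is trivial, if the integral is $1$).

If the integral is $1$, then $G\equiv1$ and $\Omega$ itself gives equality. Otherwise let $a,b$ be the extremal parameters for $\tau=t/r$. Let $C$ be the convex hull of $(1-a)rB$ and a point on the first axis, chosen so that $|\partial C|=2\pi(1-a)r+(1-b)N$. Let $I$ be a segment of length $bN/2$ on the same axis. The body $K=C+I+arB$ has inradius $r$, and
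\[
K_s=C+I+(ar-s)B\quad\text{if }s\leq ar,\qquad K_s=\frac{r-s}{(1-a)r}\,C+I\quad\text{if }ar\leq s<r.
\]
For the second identity, note that each body $\theta C+I$, $\theta>0$, is the intersection of its supporting half-planes in those directions in which the support function of $C$ equals $(1-a)r$. As the perimeter is Minkowski additive in the plane, $|\partial K_s|=2\pi(r-s)+NG_{a,b}(s/r)$. Hence $K$ has the perimeter and area of $\Omega$ and attains the bound at $s=t$.
\end{proof}

\begin{proof}[Equality in Theorem~\ref{thm:curved}]
The listed domains give equality, by Theorem~\ref{thm:Larson} or by direct computation. For the converse, rescale so that $\kappa\in\{1,0,-1\}$, and suppose that $P(t)=c\,\sn(r-t)^m$ for all $t$. Choose $p$ with $f(p)=r$, and put $\rho=d(p,\cdot)$ and $\sigma=r-f$. Then $0\leq\sigma\leq\rho$, and $\rho\leq\pi$ if $\kappa=1$. For $\kappa=1,0,-1$, respectively, let
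\[
\zeta(\rho)=\sin\rho,\ \ \rho,\ \ \tanh\rho,\qquad D(\rho)=\frac{(\zeta\sn^m)'}{\sn^m}=n\cos\rho,\ \ n,\ \ m+\cosh^{-2}\rho.
\]
Primes now denote derivatives along shortest geodesics from $p$. We claim that
\begin{equation}\label{eq:radial}
\zeta(\rho)\sigma'\geq\zeta(\sigma)\qquad\text{almost everywhere in }\Omega.
\end{equation}
For $\kappa=0$ this holds because $\sigma$ is convex and $\sigma(p)=0$. For $\kappa=-1$, Lemma~\ref{lem:f} says that $(e^\sigma)''\geq e^\sigma$. Hence $e^\sigma(\cosh\rho-\sigma'\sinh\rho)\leq1$, and
\[
\sigma'\tanh\rho\geq1-\frac{e^{-\sigma}}{\cosh\rho}\geq1-\frac{e^{-\sigma}}{\cosh\sigma}=\tanh\sigma.
\]
For $\kappa=1$, \eqref{eq:sinf} gives in the same way $\sin r\leq\sin f\cos\rho+\sigma'\cos f\sin\rho$. Now use $\cos\rho\leq\cos\sigma$, $r=f+\sigma$, and the fact that $\cos f>0$ almost everywhere. This proves~\eqref{eq:radial}.

For a unit vector $\xi$ at $p$, let $\ell(\xi)$ be the largest length for which the geodesic in direction $\xi$ is a shortest path in $\Omega$. Let $J\,d\rho\,d\xi$ be the volume in polar coordinates. By Bishop's inequality $J/\sn^m$ is nonincreasing, that is, $(\zeta J)'\leq DJ$. Since $D$ is nonincreasing,
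\begin{align*}
0\leq\int(f\zeta J)\big|_{\rho=\ell(\xi)}\,d\xi&\leq\int_\Omega\bigl(fD(\rho)-\zeta(\rho)\sigma'\bigr)\leq\int_\Omega\bigl(fD(\sigma)-\zeta(\sigma)\bigr)\\
&=c\int_0^r\frac{d}{ds}\bigl((r-s)\zeta(s)\sn(s)^m\bigr)\,ds=0.
\end{align*}
So equality holds throughout, and $J=\sn(\rho)^m$. If $\kappa\neq0$ then $D$ is strictly decreasing, and we also get $\rho=\sigma\leq r$ on $\Omega$.

In all cases $\zeta J>0$ at $\rho=\ell(\xi)$, so $f$ vanishes there for almost every $\xi$. Passing to limits of shortest paths, we see that every geodesic from $p$ is shortest until it reaches $\partial\Omega$. Thus $\exp_p$ is a diffeomorphism of $\{\rho\xi:0\leq\rho<\ell(\xi)\}$ onto $\inte\Omega$. By equality in Bishop's inequality, the metric in these coordinates is that of constant curvature $\kappa$.

For $\kappa\neq0$ we have $\ell\equiv r$, so $\Omega$ is a ball. For $\kappa=0$, $\inte\Omega$ is isometric to an open subset of $\R^n$, which is convex because any two of its points are joined by a geodesic. Hence $\Omega$ is isometric to a convex body, and Theorem~\ref{thm:Larson} completes the proof.
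\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Ricci}]
Integrating~\eqref{eq:Larson} gives $n|\Omega|\geq r|\partial\Omega|$, so it suffices to violate this inequality. Let $k=n-2$. The metric $dx^2+v(x)^2d\theta^2+w(x)^2g_{\Sph^k}$ on $(0,1)\times\Sph^1\times\Sph^k$ has Ricci eigenvalues
\[
-\frac{v''}v-k\frac{w''}w,\qquad-\frac{v''}v-k\frac{v'w'}{vw},\qquad-\frac{w''}w-\frac{v'w'}{vw}+(k-1)\frac{1-w'^2}{w^2}.
\]
For a nonzero smooth $\chi\geq0$ with compact support in $(0,1)$, take
\[
v(x)=x+\eta\int_0^1(x-a)_+\,a\chi(a)\,da,\qquad w(x)=1-x-2\eta\int_0^1(a-x)_+(1-a)\chi(a)\,da.
\]
Then $v''=\eta x\chi$ and $w''=-2\eta(1-x)\chi$. For small $\eta>0$ we have $v'>0>w'\geq-1$, and all three eigenvalues are nonnegative. The quantity
\[
E=n\int_0^1vw^k\,dx-v(1)\int_0^1w^k\,dx
\]
vanishes at $\eta=0$, where its derivative is $\int_0^1(1-a)\chi(a)e(a)\,da$ with
\[
e(a)=\frac{a\bigl((1-a)^{k+1}-1\bigr)}{k+1}-2k\int_0^a(a-x)(1-x)^{k-1}(nx-1)\,dx.
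\]
The last integral vanishes at $a=1$, so $e(1)=-1/(k+1)$. Choosing $\chi$ supported near $1$, and then $\eta$ small, we get $E<0$.

Both $v$ and $w$ are affine near $0$ and near $1$. Modify $w$ on a short interval at $0$ so that it is constant near $0$ and remains concave and nonincreasing. Modify $v$ on a short interval at $1$ so that it is constant near $1$, and concave and nondecreasing on that interval. The eigenvalues stay nonnegative, and $E<0$ persists if the intervals are short. The metric now extends smoothly to $\Sph^n$, since it is a product of a flat disc and a round sphere or circle near each end.

Let $\Omega$ be the wedge $\{0\leq\theta\leq\delta\}$. Its two faces are totally geodesic and meet at the angle $\delta$, so for small $\delta$ it is a convex domain. We have
\[
|\Omega|=\delta|\Sph^k|\int_0^1vw^k\,dx,\qquad|\partial\Omega|=2|\Sph^k|\int_0^1w^k\,dx.
\]
The flat region near $x=1$ shows that $r\geq\delta v(1)/2$ for small $\delta$. Hence $n|\Omega|-r|\partial\Omega|\leq\delta|\Sph^k|E<0$.
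\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCNT}
P.~Acampora, A.~Celentano, E.~Cristoforoni, C.~Nitsch, and C.~Trombetti, \emph{A spectral isoperimetric inequality on the $n$-sphere for the Robin-Laplacian with negative boundary parameter}, arXiv:2407.05987.

\bibitem{AB}
S.~Alexander and R.~Bishop, \emph{Extrinsic curvature of semiconvex subspaces in Alexandrov geometry}, Ann. Global Anal. Geom. \textbf{37} (2010), 241--262.

\bibitem{AKP}
S.~Alexander, V.~Kapovitch, and A.~Petrunin, \emph{An optimal lower curvature bound for convex hypersurfaces in Riemannian manifolds}, Illinois J. Math. \textbf{52} (2008), 1031--1033.

\bibitem{BGP}
Yu.~Burago, M.~Gromov, and G.~Perelman, \emph{A.~D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem{CM}
F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the Curvature-Dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.

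\bibitem{CG}
J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem{CL}
D.~Chen and S.~Li, \emph{Sharp estimates for the Robin Laplacian under a perimeter constraint in hyperbolic space}, arXiv:2602.07510.

\bibitem{CZ}
X.~Cheng and D.~Zhou, \emph{Rigidity for nearly umbilical hypersurfaces in space forms}, arXiv:1208.1786.

\bibitem{Crasta}
G.~Crasta, \emph{Anisotropic perimeter and isoperimetric quotient of inner parallel bodies}, arXiv:2101.03307.

\bibitem{DL}
G.~Domokos and Z.~L\'angi, \emph{The isoperimetric quotient of a convex body decreases monotonically under the eikonal abrasion model}, Mathematika \textbf{65} (2019), 119--129.

\bibitem{HS}
M.~A. Hern\'andez Cifre and E.~Saor\'in G\'omez, \emph{Isoperimetric relations for inner parallel bodies}, arXiv:1910.05367.

\bibitem{Kasue}
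A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

\bibitem{KM}
A.~V. Kolesnikov and E.~Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, arXiv:1711.08825.

\bibitem{Larson}
S.~Larson, \emph{A bound for the perimeter of inner parallel bodies}, J. Funct. Anal. \textbf{271} (2016), 610--619; corrected version, arXiv:1508.06414.

\bibitem{Lebedeva}
N.~Lebedeva, \emph{The boundary conjecture for smoothable Alexandrov spaces}, arXiv:2611.30860.

\bibitem{Pet07}
A.~Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. \textbf{11} (2007), 137--201.

\bibitem{Pet11}
A.~Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. \textbf{4} (2011), 53--64.

\bibitem{PP}
G.~Pisante and F.~Prinari, \emph{Sharp Makai-type inequalities for the best Poincar\'e-Sobolev constants}, arXiv:2604.11973.

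\bibitem{RS}
C.~Richter and E.~Saor\'in G\'omez, \emph{On the monotonicity of the isoperimetric quotient for parallel bodies}, arXiv:2003.14182.

\bibitem{Schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded ed., Cambridge Univ. Press, Cambridge, 2014.

\bibitem{Shar}
V.~A. Sharafutdinov, \emph{The Pogorelov--Klingenberg theorem for manifolds homeomorphic to $\R^n$}, Siberian Math. J. \textbf{18} (1977), 649--657.

\bibitem{Sturm}
K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem{ZZ}
H.-C. Zhang and X.-P. Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. \textbf{18} (2010), 503--553.

\end{thebibliography}

\end{document}
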